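\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\MM}{\mathsf{MM}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\MRP}{\mathsf{MRP}}
\newcommand{\SCH}{\mathsf{SCH}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\smallqed}{\hfill$\square$\medskip}
\newcommand{\bigqed}{\hfill$\blacksquare$\medskip}

\title{The Mapping Reflection Principle and the Singular Cardinal
Hypothesis: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Viale's theorem that $\MRP$ implies
$\lambda^{\aleph_0}=\lambda$ for all cardinals $\lambda\geq\omega_2$ of
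uncountable cofinality, and hence that $\PFA$ implies $\SCH$. The set mapping
is built by picking one basic open set for each club in a countable model, so
it is open and stationary by construction.
\end{abstract}

\section*{Introduction}

Easton's theorem \cite{easton} leaves the continuum function almost
unconstrained at regular cardinals. At singular cardinals there are real
constraints, and the central question is the Singular Cardinal Hypothesis
$\SCH$: does $2^\kappa=\kappa^+$ hold whenever $\kappa$ is a singular strong
limit? Silver \cite{silver} reduced this to the case of countable cofinality.

Although $\SCH$ can consistently fail, compactness works in its favour.
Solovay \cite{solovay} proved it above a strongly compact cardinal, Foreman,
Magidor and Shelah \cite{fms} derived it from $\MM$, and Veli\v{c}kovi\'c
\cite{vel} from $\PFA^+$. The last two arguments rely on stationary reflection,
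which $\PFA$ does not provide. Moore \cite{mrp} found a substitute, the Mapping
Reflection Principle $\MRP$, and made a first attack on $\SCH$ with it in
\cite{prikry}. Viale \cite{viale06} then showed that $\MRP$ implies
$\lambda^{\aleph_0}=\lambda$ for all cardinals $\lambda\geq\omega_2$ of
uncountable cofinality.

Viale gave two proofs of this theorem. The first \cite{viale06} uses a
partition of a set of ordinals into many stationary pieces, a three-parameter
family of closed sets, and a separate set mapping for each $\omega$-sequence.
The second \cite{viale08} is the simplest earlier proof we know. It constructs a
covering matrix by transfinite recursion, proves that the matrix is locally
coherent, and derives a covering property for such matrices from $\MRP$. In both
proofs the set mapping is given by a formula involving a ladder system, and one
must then show that its values are open and that they are stationary. The paper
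\cite{viale08} also derives $\SCH$ from the $P$-ideal dichotomy, but that
principle does not follow from $\MRP$.

Our observation is that no formula is needed. A countable model contains only
countably many clubs, so we can list them and let the $n$th club contribute one
basic open set, chosen to avoid the $n$th obstacle. This removes the ladder
system and both verifications. The obstacles are just closures of unions of
fixed clubs, so the proof also needs no stationary partition and no recursively
constructed coherent matrix.

The other ingredients come from earlier work. The sets $K(n,\beta)$ below and
Fact~\ref{trace} are reduced forms of devices in \cite{viale06}. The count in
Fact~\ref{escape} is the one by which the covering property yields $\SCH$ in
\cite{viale08}. Keeping suprema out of a closed set, and then meeting a fixed
club at the top of the reflecting sequence, is Moore's method for refuting
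$\square(\kappa)$ in \cite{mrp}. A sequence of basic open sets, one for each of
countably many clubs, also appears in his proof that $\PFA$ implies $\MRP$.
There it is extracted from a given mapping, while here it defines the mapping.

Section~\ref{main} contains the proof and the deduction of $\SCH$.
Section~\ref{final}, which is not needed for the theorem, records what else the
argument gives.

Undefined notation is as in \cite{jech}. We write $[X]^\omega$ for the set of
countably infinite subsets of $X$, and $H(\theta)$ for the sets of hereditary
size less than the regular cardinal $\theta$, equipped with $\in$ and a well
ordering. Closures of sets of ordinals are taken in the order topology. Taking
the closure does not change the cardinality of such a set.

\section{The main result}\label{main}

The following notions are Moore's \cite{mrp}. Let $X$ be uncountable and let
$\theta$ be regular with $[X]^\omega\in H(\theta)$.

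\begin{definition}
A subset of $[X]^\omega$ is \emph{open} if it is a union of sets
\[
[x,N]=\{Y\in[X]^\omega : x\subseteq Y\subseteq N\},
\]
with $N\in[X]^\omega$ and $x\subseteq N$ finite. Given a countable
$M\prec H(\theta)$ with $[X]^\omega\in M$, a subset of $[X]^\omega$ is
\emph{$M$-stationary} if it meets $E\cap M$ for every club
$E\subseteq[X]^\omega$ belonging to $M$.
\end{definition}

\begin{definition}
An \emph{open stationary set mapping} is a function $\Sigma$, defined on a club
of such models $M$, for which each $\Sigma(M)\subseteq[X]^\omega$ is open and
$M$-stationary. A \emph{reflecting sequence} for $\Sigma$ is a continuous
$\in$-chain $(N_\eta:\eta<\omega_1)$ in its domain such that, whenever
$0<\alpha<\omega_1$ is a limit ordinal,
\[
N_\eta\cap X\in\Sigma(N_\alpha)\quad
\text{for all sufficiently large }\eta<\alpha .
\]
\end{definition}

\noindent $\MRP$ says that every open stationary set mapping has a reflecting
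sequence. Moore \cite{mrp} proved that $\PFA$ implies $\MRP$ and that $\MRP$
implies $2^{\aleph_0}=\aleph_2$. As in the earlier proofs, the latter result
supplies the base case. It is the only result quoted in the proof of the
theorem.

\begin{theorem}[Viale]\label{thm}
Under $\MRP$, every cardinal $\lambda\geq\omega_2$ of uncountable cofinality
satisfies $\lambda^{\aleph_0}=\lambda$.
\end{theorem}

\pf Let $\lambda$ be the least counterexample. Then $\lambda>\omega_2$, since
$2^{\aleph_0}=\aleph_2$, and by minimality
\begin{equation}\label{small}
\mu^{\aleph_0}<\lambda\quad\text{for every cardinal $\mu$ with }\mu^+<\lambda .
\end{equation}
Countable subsets of $\lambda$ are bounded, so $\kappa^{\aleph_0}>\lambda$ for
some cardinal $\kappa<\lambda$. By (\ref{small}) we have $\lambda=\kappa^+$.
Hence $\kappa\geq\omega_2$, and by minimality $\cof(\kappa)=\omega$.

Let $S=\{\delta<\lambda:\cof(\delta)=\omega_1\}$, and for $\delta\in S$ fix a
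club $C_\delta\subseteq\delta$ of order type $\omega_1$. Write each
$\beta<\lambda$ as the union of a chain
$B(0,\beta)\subseteq B(1,\beta)\subseteq\cdots$ of sets of size less than
$\kappa$, and put
\[
K(n,\beta)=\overline{\bigcup\{C_\gamma:\gamma\in S\cap B(n,\beta)\}} .
\]
These are closed subsets of $\lambda$ of size less than $\kappa$, increasing
with $n$. Let $\K$ be the family of all of them. Fix a regular $\theta$ with
$\mathcal{P}([\lambda]^\omega)\in H(\theta)$. From now on $M$ ranges over the
club of countable elementary submodels of $H(\theta)$ with $\lambda,\K\in M$.

\begin{fact}\label{escape}
If $E\in M$ is club in $[\lambda]^\omega$ and $K\in\K$, then $\sup X\notin K$
for some $X\in E\cap M$.
\end{fact}

\pf By (\ref{small}), the members of $\K$ have altogether at most $\lambda$
countable subsets. The set $\{\sup X:X\in E\}$ is unbounded in $\lambda$, so it
has $\lambda^{\aleph_0}>\lambda$ countable subsets. Thus there is a countable
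$A\subseteq E$ such that no member of $\K$ includes $\{\sup X:X\in A\}$. By
elementarity we can take $A\in M$, and then $A\subseteq M$. This one $A$ works
for every $K\in\K$, whether or not $K\in M$. \smallqed

\begin{fact}\label{trace}
For each $M$ there are $K_0\subseteq K_1\subseteq\cdots$ in $\K$ such that each
of the sets $C_\delta\cap M$, $\delta\in S$, is included in some $K_m$.
\end{fact}

\pf There are at most $2^{\aleph_0}<\lambda$ different sets $C_\delta\cap M$.
As $\lambda$ is regular, there is $\beta<\lambda$ such that each of them equals
$C_\gamma\cap M$ for some $\gamma\in S\cap\beta$. Take $K_n=K(n,\beta)$.
\smallqed

\begin{lemma}\label{key}
For each $M$ there is an open $M$-stationary
$\Sigma(M)\subseteq[\lambda]^\omega$ such that, for every $\delta\in S$, the set
\[
C_\delta\cap M\cap\{\sup Y:Y\in\Sigma(M)\}
\]
is bounded below $\sup(M\cap\lambda)$.
\end{lemma}

\pf Take $(K_n:n<\omega)$ from Fact~\ref{trace}, and let $(E_n:n<\omega)$ list
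the clubs of $[\lambda]^\omega$ that belong to $M$. By Fact~\ref{escape}, pick
$X_n\in E_n\cap M$ with $\sup X_n\notin K_n$. Since $K_n$ is closed, there is
$\xi_n\in X_n$ such that $K_n$ contains no $\zeta$ with
$\xi_n\leq\zeta\leq\sup X_n$. Put
\[
\Sigma(M)=\bigcup_{n<\omega}\,[\{\xi_n\},X_n].
\]
This set is open by definition, and it is $M$-stationary because it contains
every $X_n$.

Given $\delta\in S$, choose $m$ with $C_\delta\cap M\subseteq K_m$. If
$Y\in[\{\xi_n\},X_n]$ with $n\geq m$, then $\sup Y\notin K_n$, so
$\sup Y\notin C_\delta\cap M$. The set in the statement is therefore bounded by
the largest of the finitely many ordinals $\sup X_n$, $n<m$, all of which lie in
$M\cap\lambda$. \smallqed

By $\MRP$, the mapping $\Sigma$ has a reflecting sequence
$(N_\eta:\eta<\omega_1)$. Let $\delta_\eta=\sup(N_\eta\cap\lambda)$. For
$\eta<\alpha$ we have $N_\eta\in N_\alpha$, so
$\delta_\eta\in N_\alpha\cap\lambda$. The ordinals $\delta_\eta$ thus form a
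strictly increasing continuous sequence, and their supremum $\delta$ belongs to
$S$. Let $\alpha<\omega_1$ be a limit point of the club
$D=\{\eta<\omega_1:\delta_\eta\in C_\delta\}$. For all sufficiently large
$\eta\in D\cap\alpha$,
\[
\delta_\eta\in C_\delta\cap N_\alpha\cap\{\sup Y:Y\in\Sigma(N_\alpha)\}.
\]
These ordinals are cofinal in $\delta_\alpha=\sup(N_\alpha\cap\lambda)$, which
contradicts Lemma~\ref{key}. \bigqed

\begin{corollary}
$\MRP$, and hence $\PFA$, implies $\SCH$.
\end{corollary}

\pf Let $\kappa$ be a singular strong limit cardinal. If $\cof(\kappa)=\omega$,
then Theorem~\ref{thm} gives
$2^\kappa=\kappa^{\aleph_0}\leq(\kappa^+)^{\aleph_0}=\kappa^+$. Otherwise the
strong limit cardinals of countable cofinality are stationary in $\kappa$, and
we apply Silver's theorem \cite{silver}: if $\kappa$ is singular of uncountable
cofinality and $2^\mu=\mu^+$ for stationarily many $\mu<\kappa$, then
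$2^\kappa=\kappa^+$. \bigqed

\section{Final remarks and side results}\label{final}

Cardinal arithmetic was used only to obtain the two Facts. The rest of the
argument gives the following covering statement.

\begin{proposition}\label{cover}
Assume $\MRP$. Let $\lambda\geq\omega_2$ be regular, let $\K$ be a family of
closed subsets of $\lambda$, and let $C_\delta$ be club in $\delta$ for each
$\delta<\lambda$ of cofinality $\omega_1$. Suppose that for every countable
$x\subseteq\lambda$ there are $K_0\subseteq K_1\subseteq\cdots$ in $\K$ such
that each $C_\delta\cap x$ is included in some $K_m$. Then $\lambda$ has an
unbounded subset each of whose countable subsets is included in a member of
$\K$.
\end{proposition}

\pf If the conclusion fails, its negation replaces the count in the proof of
Fact~\ref{escape}. Fact~\ref{trace} is the hypothesis for $x=M\cap\lambda$.
Lemma~\ref{key} and the paragraph after it now give a contradiction, with no
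change. \bigqed

This recovers the theorem of \cite{viale08} that $\MRP$ implies the covering
property for $\omega$-covering matrices with closed entries. In such a matrix
the entries indexed by $\delta$ form a countable cover of $\delta$. If
$\cof(\delta)=\omega_1$, one of them is cofinal in $\delta$, and its
intersection with $\delta$ can serve as $C_\delta$. The local coherence of the
matrix then gives the hypothesis of Proposition~\ref{cover}.

Finally, reflection was used at a single ordinal $\alpha$, which could be any
limit point of $D$. So once $2^{\aleph_0}\leq\aleph_2$ is known,
Theorem~\ref{thm} needs only chains that satisfy the reflection requirement at
stationarily many $\alpha<\omega_1$.

\begin{thebibliography}{10}

\bibitem{easton}
W.~B. Easton, Powers of regular cardinals, \emph{Ann. Math. Logic} 1 (1970),
139--178.

\bibitem{fms}
M.~Foreman, M.~Magidor and S.~Shelah, Martin's Maximum, saturated ideals, and
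nonregular ultrafilters.~I, \emph{Ann. of Math.} 127 (1988), 1--47.

\bibitem{jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{mrp}
J.~T. Moore, Set mapping reflection, \emph{J. Math. Log.} 5 (2005), 87--97.
arXiv:math/0501526.

\bibitem{prikry}
J.~T. Moore, The Proper Forcing Axiom, Prikry forcing, and the Singular
Cardinals Hypothesis, \emph{Ann. Pure Appl. Logic} 140 (2006), 128--132.
arXiv:math/0501527.

\bibitem{silver}
J.~Silver, On the singular cardinals problem, in \emph{Proceedings of the
International Congress of Mathematicians (Vancouver, 1974)}, vol.~1, 1975,
265--268.

\bibitem{solovay}
R.~M. Solovay, Strongly compact cardinals and the GCH, in \emph{Proceedings of
the Tarski Symposium}, Amer. Math. Soc., 1974, 365--372.

\bibitem{vel}
B.~Veli\v{c}kovi\'c, Forcing axioms and stationary sets, \emph{Adv. Math.} 94
(1992), 256--284.

\bibitem{viale06}
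M.~Viale, The proper forcing axiom and the singular cardinal hypothesis,
\emph{J. Symbolic Logic} 71 (2006), 473--479. arXiv:math/0509633.

\bibitem{viale08}
M.~Viale, A family of covering properties, \emph{Math. Log. Q.} 54 (2008),
221--238. We refer to the version arXiv:math/0703091, \emph{A family of covering
properties for forcing axioms and strongly compact cardinals}.

\end{thebibliography}

\end{document}
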